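\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Almost Dugundji spaces and Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact space is almost Dugundji if its continuous functions can be extended to an ambient Tychonoff cube by a bounded linear operator. We show that an almost Dugundji space $K$ whose weight $\kappa$ has uncountable cofinality contains the Cantor cube $2^\kappa$, and hence that $C(K)$ is isomorphic to $C([0,1]^\kappa)$. For these weights, this completes the isomorphic classification begun by Pe\l czy\'nski in 1968. Both conclusions fail for weights of countable cofinality.

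For uncountable regular $\kappa$ we prove more: every space $C(K)$ of density $\kappa$ that is complemented in $C([0,1]^\kappa)$ is isomorphic to $C([0,1]^\kappa)$. When $\kappa=\omega_1$, such a space $K$ must contain $2^{\omega_1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isomorphism type of the Banach space $C(K)$ retains only part of the topology of the compact space $K$. In the metrizable case this is well understood. By Milutin's theorem~\cite{Mil}, all uncountable compact metrizable spaces give the same type, and by Rosenthal's theorem~\cite{Ros} so does every complemented subspace of $C[0,1]$ with non-separable dual.

To carry Milutin's theorem over to uncountable weights, Pe\l czy\'nski~\cite{Pel} introduced the \emph{Milutin} and \emph{Dugundji} spaces, defined by means of positive averaging and extension operators, and the \emph{almost Milutin} and \emph{almost Dugundji} spaces, for which the operators are only required to be bounded. He proved that if a space $K$ of weight $\kappa$ lies in one of these classes \emph{and contains the Cantor cube $2^\kappa$}, then $C(K)\cong C([0,1]^\kappa)$. This leaves the problem of whether the second hypothesis is needed, and so whether the weight alone determines $C(K)$ within these classes.

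For three of the four classes the answer dates from the 1970s. Almost Milutin spaces are dyadic by definition, and Haydon~\cite{Hay} proved that Dugundji spaces are Milutin. By work of Hagler, Gerlits and Efimov~\cite{Hag,Ger,Efi}, a dyadic space of weight $\kappa$ contains $2^\kappa$ whenever $\cf\kappa>\omega$. To our knowledge, the almost Dugundji case has remained open. Haydon's proof depends on positivity, and its conclusion is false for almost Dugundji spaces, which need not be dyadic (Example~\ref{ex:nondyadic}).

A related problem is to determine what an isomorphism $C(K)\cong C([0,1]^\kappa)$ implies about~$K$. The closest result we know of is due to Plebanek~\cite{Ple}, whose theorem shows that $K$ must map onto $[0,1]^\kappa$. This is weaker than containing~$2^\kappa$.

Let $K$ be a compact space of uncountable weight $\kappa$. Our main results are the following.
\begin{itemize}
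\item If $K$ is almost Dugundji and $\cf\kappa>\omega$, then $K$ contains $2^\kappa$ and $C(K)\cong C([0,1]^\kappa)$ (Theorem~\ref{th:almost-dugundji}).
\item If $\kappa$ is regular and $C(K)$ is isomorphic to a complemented subspace of $C([0,1]^\kappa)$, then $C(K)\cong C([0,1]^\kappa)$. If $\kappa=\omega_1$, then $K$ also contains $2^{\omega_1}$ (Theorem~\ref{th:complemented}).
\end{itemize}
The restriction on the cofinality cannot be removed (Example~\ref{ex:cofinality}). We leave open whether the second result holds for singular cardinals of uncountable cofinality, and whether its last assertion holds above~$\omega_1$.

The paper is organised as follows. Section~\ref{s:prelim} collects the background and sets up a framework common to both results. In Section~\ref{s:character} we show that, for regular $\kappa$, one can fix fewer than $\kappa$ coordinates so as to exclude all points of small character. Section~\ref{s:concentration} supplies a substitute for positivity. We dominate the signed measures that represent our operator by positive ones, which need not vary continuously but whose integrals still depend on countably many coordinates. Minimising the mass of these majorants forces them to concentrate on prescribed fibres. Section~\ref{s:complemented} deals with complemented subspaces. Section~\ref{s:almost} treats almost Dugundji spaces of singular weight and ends with examples.

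\subsection*{Notation}
Compact spaces are Hausdorff, scalars are real, and $I=[0,1]$. Measures are Radon measures. We write $\mu(f)$ for $\int f\,d\mu$, and $P(X)$ for the probability measures on $X$ with the weak$^*$ topology. The symbol $\cong$ denotes isomorphism of Banach spaces.

\section{Preliminaries}\label{s:prelim}

\subsection{Dugundji, Milutin and dyadic spaces}
The definitions and unattributed facts in this subsection can be found in~\cite{Pel}. An \emph{extension operator} for a closed subspace $K$ of a compact space $L$ is a bounded linear map $T\colon C(K)\to C(L)$ such that $Tf$ extends $f$ for all~$f$. An \emph{averaging operator} for a continuous surjection $p\colon L\to K$ is a bounded linear left inverse of $f\mapsto f\circ p$. Such operators are \emph{regular} if they are positive and preserve the constant~$1$.

A compact space is \emph{almost Dugundji} if some (equivalently, every) embedding of it in a cube $I^\Gamma$ has an extension operator. It is \emph{dyadic} if it is a continuous image of a Cantor cube, and \emph{almost Milutin} if the surjection can be chosen to have an averaging operator. Requiring the operators to be regular gives the \emph{Dugundji} and \emph{Milutin} spaces. Products of compact metrizable spaces are Dugundji, retracts of Dugundji spaces are Dugundji, and products of Milutin spaces are Milutin.

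For infinite $\kappa$, the space $C(I^\kappa)$ is isomorphic to $C(2^\kappa)$ and to the $c_0$-sum of countably many copies of itself. Pe\l czy\'nski's decomposition method therefore gives:

\begin{lemma}\label{l:decomposition}
Suppose that $C(K)$ is isomorphic to a complemented subspace of $C(I^\kappa)$. If $C(K)$ contains a complemented copy of $C(2^\kappa)$, in particular if $K$ contains $2^\kappa$, then $C(K)\cong C(I^\kappa)$.
\end{lemma}

For $A\subseteq\Gamma$, let $\pi_A\colon I^\Gamma\to I^A$ be the projection. An increasing well-ordered chain of sets is \emph{continuous} if each of its limit terms is the union of the earlier terms.

\begin{theorem}[Haydon~\cite{Hay}]\label{th:haydon}
Let $H\subseteq I^\Gamma$ be compact, and let $(B_\alpha)$ be a continuous chain with union $\Gamma$. Suppose that $\pi_{B_0}H$ is a point, each $B_{\alpha+1}\setminus B_\alpha$ is countable, and each projection $H\to\pi_{B_\alpha}H$ is open. Then $H$ is Dugundji. Moreover, every Dugundji space is dyadic.
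\end{theorem}

\begin{theorem}[\cite{Hag,Ger,Efi}]\label{th:dyadic}
A dyadic space of weight $\kappa$, where $\cf\kappa>\omega$, contains a copy of $2^\kappa$.
\end{theorem}

From set theory we need Fodor's lemma, the $\Delta$-system lemma and Hajnal's free set theorem~\cite{Haj}. The latter says that if $\kappa>\omega_1$ and $F(\alpha)\subseteq\kappa$ is countable for each $\alpha<\kappa$, then there is $J\subseteq\kappa$ of size $\kappa$ such that $\beta\notin F(\alpha)$ for all distinct $\alpha,\beta\in J$.

\subsection{Measures on cubes}
We also write $\pi_A\mu$ for the image of a measure $\mu$ under $\pi_A$. Two points, or two measures, \emph{agree on $A$} if they have the same image under $\pi_A$. A function \emph{depends on $A$} if it takes the same value at points that agree on $A$.

We use two consequences of the Stone--Weierstrass theorem without comment. A continuous map from a closed subset of $I^\Gamma$ to a metrizable space depends on a countable set. A continuous real function on such a subset that depends on $A$ is a uniform limit of polynomials in the coordinates from~$A$.

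A subset of $P(I^\Gamma)$ is \emph{$A$-basic} if it is a finite intersection of sets $\{\mu\mid q<\mu(p)<q'\}$, where $q,q'$ are rational and $p$ is a monomial in coordinates from $A$. There are at most $|A|+\omega$ such sets, and they are the preimages of the members of a base of $P(I^A)$.

\begin{lemma}\label{l:measures}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:open} The map $\pi_A\colon P(I^\Gamma)\to P(I^A)$ is open.
\item\label{i:glue} Let $X$ be compact and $\mu\in P(X)$. For $j\in J$, let $X_j,L_j$ be compact metrizable, let $p_j\colon X\to X_j$ be continuous, and let $\rho_j\in P(X_j\times L_j)$ have first marginal $p_j\mu$. Then some probability measure on $X\times\prod_jL_j$ has image $\mu$ on $X$ and image $\rho_j$ on each $X_j\times L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{i:open} is a case of the theorem of Ditor and Eifler~\cite{DE} that an open surjection between compact spaces induces an open map on probability measures. For~\ref{i:glue}, disintegrate $\rho_j$ over $X_j$ as $(\rho_j^y)_{y\in X_j}$ and take $\int\delta_x\otimes\bigotimes_j\rho_j^{p_j(x)}\,d\mu(x)$.
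\end{proof}

\subsection{Fibres and representations}
From now on, $K$ is a compact space of uncountable weight $\kappa$, embedded in $I^\Gamma$ with $|\Gamma|=\kappa$. A \emph{fibre} is a set of the form
\[
K[A,k]=\{y\in K\mid y\text{ agrees with }k\text{ on }A\},\qquad A\subseteq\Gamma,\ k\in K.
\]
We say that $A$ \emph{determines} $k$ if $K[A,k]=\{k\}$. In that case, by compactness, $k$ has a neighbourhood base in $K$ consisting of preimages of open subsets of $I^A$. No set of size less than $\kappa$ determines all the points of $K$.

\begin{definition}
A \emph{representation} of $K$ consists of a bounded linear map $T\colon C(K)\to C(I^\Gamma)$, whose adjoint we denote by $\Phi$, and measures $\nu_k\in P(I^\Gamma)$ for $k\in K$, such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\Phi\nu_k=\delta_k$ for all $k\in K$;
\item\label{R2} every fibre $K[A,k]$ contains a fibre $K[B,k']$, with $B\supseteq A$ and $B\setminus A$ countable, on which $y\mapsto\nu_y$ is continuous.
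\end{enumerate}
\end{definition}

\begin{example}\label{ex:dirac}
If $K$ is almost Dugundji, an extension operator $T$ and the measures $\nu_k=\delta_k$ form a representation.
\end{example}

\begin{lemma}\label{l:representation}
If $C(K)$ is isomorphic to a complemented subspace of $C(I^\kappa)$, then $K$ has a representation.
\end{lemma}

\begin{proof}
Let $T_0\colon C(K)\to C(I^\kappa)$ have a bounded left inverse $S$. Put $c=\|S\|$ and $\psi_k=S^*\delta_k$. Identify $I^\Gamma$ with $I^\kappa\times[-1,1]$ and define
\[
Tf(z,t)=ct\,T_0f(z),\qquad
\nu_k=\frac1c\bigl(\psi_k^+\otimes\delta_1+\psi_k^-\otimes\delta_{-1}\bigr)+\Bigl(1-\frac{\|\psi_k\|}{c}\Bigr)\delta_{(0,0)}.
\]
Then~\ref{R1} holds. Suppose that $k_i\to k$ and $\|\psi_{k_i}\|=\|\psi_k\|$. Any cluster point of $(\psi_{k_i}^+,\psi_{k_i}^-)$ is a pair of positive measures with difference $\psi_k$ and total mass $\|\psi_k\|$, so it equals $(\psi_k^+,\psi_k^-)$. Hence $y\mapsto\nu_y$ is continuous on every set where $\|\psi_y\|$ is constant.

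Let $F_1$ be a fibre. Given $F_n$, let $s_n$ be the supremum of $\|\psi_y\|$ on $F_n$. Since $\|\psi_y\|$ is lower semicontinuous in $y$, fixing finitely many more coordinates gives a fibre $F_{n+1}\subseteq F_n$ on which $\|\psi_y\|>s_n-1/n$. The norm is constant on the fibre $\bigcap_nF_n$, which proves~\ref{R2}.
\end{proof}

Given a representation, call $A\subseteq\Gamma$ \emph{invariant} if $Tf$ depends on $A$ whenever $f$ does. If $\mu,\mu'$ agree on an invariant set, so do $\Phi\mu,\Phi\mu'$. Invariance can be tested on monomials. Therefore every $A$ lies in an invariant set of size at most $|A|+\omega$, and the union of a chain of invariant sets is invariant.

\section{Points of small character}\label{s:character}

In this section we assume only that $T$ and $(\nu_k)$ satisfy~\ref{R1}. For an uncountable cardinal~$\lambda$, let $Y_\lambda$ be the set of points of $K$ that are determined by some set of size less than~$\lambda$. These are the points of character less than~$\lambda$.

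\begin{definition}
A fibre $K[A,k]$ is \emph{full} if $|A|<\kappa$ and $K[A,k]\cap Y_\kappa=\emptyset$.
\end{definition}

Our aim is to find a full fibre when $\kappa$ is regular. Recall that a transfinite sequence is \emph{right-separated} (respectively, \emph{left-separated}) if each term has a neighbourhood containing no later (respectively, earlier) term. The next proof accumulates mass on disjoint sets until it exceeds $\|T\|$. Estimates of this kind go back to Amir~\cite{Ami} and Ditor~\cite{Dit}.

\begin{lemma}\label{l:lindelof}
Let $\lambda$ be regular and uncountable. Then $Y_\lambda$ contains no right-separated sequence of length $\lambda$. Equivalently, every open cover of a subset of $Y_\lambda$ has a subcover of size less than $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $y_\alpha\in Y_\lambda$, for $\alpha<\lambda$, have closed neighbourhoods $W_\alpha$ in $K$ with $y_\beta\notin W_\alpha$ for $\beta>\alpha$. We may assume that one of the following holds:
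\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{case1} $y_\beta\notin W_\alpha$ for all $\beta\ne\alpha$;
\item\label{case2} for every $S\subseteq\lambda$ there is $\eta(S)<\lambda$ such that $\{y_\alpha\mid\alpha\in S\cap\eta(S)\}$ is dense in $\{y_\alpha\mid\alpha\in S\}$.
\end{enumerate}
Indeed, if~\ref{case2} fails, then some subsequence of length $\lambda$ is left-separated. We pass to it and shrink the sets $W_\alpha$.

Write $\nu_\alpha$ for $\nu_{y_\alpha}$. Choose a continuous chain $(A_\alpha)_{\alpha<\lambda}$ of invariant sets of size less than $\lambda$ such that $A_{\alpha+1}$ determines $y_\alpha$. We first find stationary sets $S_1\supseteq S_2\supseteq\cdots$ of limit ordinals with the following property.
\begin{enumerate}
\item[$(*)$] If $\delta\in S_{j+1}$, $\U$ is an $A_\delta$-basic neighbourhood of $\nu_\delta$, and $F\subseteq\lambda\setminus\delta$ is finite, then there is $\alpha\in S_j\cap\delta$ with $\nu_\alpha\in\U$ and $y_\alpha\notin\bigcup_{\beta\in F}W_\beta$.
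\end{enumerate}
Let $S_1$ consist of all limit ordinals below $\lambda$. Given $S_j$, put $S_j(\U)=\{\alpha\in S_j\mid\nu_\alpha\in\U\}$. Let $S'$ be the set of $\delta\in S_j$ such that $S_j(\U)$ is unbounded in $\lambda$ and meets $\delta$, for every $A_\delta$-basic neighbourhood $\U$ of $\nu_\delta$.

The set $S_j\setminus S'$ is not stationary. Otherwise, as each offending neighbourhood is $A_\beta$-basic for some $\beta<\delta$, Fodor's lemma would give a single offending $\U$ for a stationary set of ordinals $\delta$. All these ordinals lie in $S_j(\U)$, so $\U$ could not be offending for any but the least of them.

In case~\ref{case1}, the set $S_{j+1}=S'$ satisfies $(*)$. In case~\ref{case2}, let $S_{j+1}$ be the intersection of $S'$ with a club of ordinals $\delta$ such that $\eta(S_j(\U))\le\delta$ for all $A_\delta$-basic $\U$. To check $(*)$, note that $y_\alpha$ avoids the closed set $\bigcup_{\beta\in F}W_\beta$ for every $\alpha\in S_j(\U)$ above $F$. By density, it does so for some $\alpha\in S_j(\U)\cap\delta$.

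Now fix $n>2\|T\|$. For $j=n,n-1,\dots,1$ we choose decreasing ordinals $\delta_j\in S_j$, measures $\mu_j\in P(I^\Gamma)$ and continuous functions $f_j\colon K\to I$ such that:
\begin{itemize}
\item $f_j$ vanishes outside $W_{\delta_j}\setminus\bigcup_{l>j}W_{\delta_l}$;
\item $\mu_j$ agrees with $\nu_{\delta_j}$ on $A_{\delta_j+1}$;
\item $\mu_j(Tf_l)>1/2$ for all $l\ge j$.
\end{itemize}
Start with any $\delta_n\in S_n$ and $\mu_n=\nu_{\delta_n}$. If step $j+1$ is complete, then
\[
\V=\{\mu\in P(I^\Gamma)\mid\mu(Tf_l)>1/2\text{ for all }l>j\}
\]
is an open neighbourhood of $\mu_{j+1}$. Put $A=A_{\delta_{j+1}}$. By Lemma~\ref{l:measures}\ref{i:open}, there is an $A$-basic neighbourhood $\U$ of $\nu_{\delta_{j+1}}$ each of whose members agrees on $A$ with a member of $\V$. By $(*)$, there is $\delta_j\in S_j\cap\delta_{j+1}$ with $\nu_{\delta_j}\in\U$ and $y_{\delta_j}\notin\bigcup_{l>j}W_{\delta_l}$. Choose $\mu_j\in\V$ agreeing with $\nu_{\delta_j}$ on $A$, hence on $A_{\delta_j+1}$.

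At each step, including the first, $A_{\delta_j+1}$ determines $y_{\delta_j}$. So we can choose $f_j$ depending on $A_{\delta_j+1}$, equal to $1$ at $y_{\delta_j}$, and vanishing where required. By invariance, $\mu_j(Tf_j)=\nu_{\delta_j}(Tf_j)=1$. This completes the recursion.

The function $f=\sum_jf_j$ has norm $1$, whereas $\mu_1(Tf)>n/2>\|T\|$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:full-regular}
If $\kappa$ is regular, then $K$ has a full fibre.
\end{proposition}

\begin{proof}
We claim that $\pi_A$ is injective on $Y_\kappa$ for some $A$ of size less than $\kappa$. If not, choose recursively points $y_\alpha,y_\alpha'\in Y_\kappa$ and coordinates $\gamma_\alpha$, for $\alpha<\kappa$, such that $y_\alpha$ and $y_\alpha'$ agree on $\{\gamma_\beta\mid\beta<\alpha\}$ and differ at $\gamma_\alpha$. The open sets $\{(y,y')\mid y(\gamma_\alpha)\ne y'(\gamma_\alpha)\}$ show that the pairs $(y_\alpha,y_\alpha')$ form a right-separated sequence in $K\times K$. Each of these pairs has character less than $\kappa$. But $K\times K$ satisfies~\ref{R1} with the operator
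\[
f\longmapsto\Bigl((z,z')\mapsto\int f\,d(\Phi\delta_z\otimes\Phi\delta_{z'})\Bigr)
\]
and the measures $\nu_k\otimes\nu_{k'}$. This contradicts Lemma~\ref{l:lindelof}.

Since $\pi_A$ is not injective on $K$, some $k,k'\in K$ agree on $A$ and differ at a coordinate~$\gamma$. At most one of the fibres $K[A\cup\{\gamma\},k]$ and $K[A\cup\{\gamma\},k']$ meets $Y_\kappa$.
\end{proof}

\section{Concentration on fibres}\label{s:concentration}

Throughout this section we fix a representation of $K$. If a probability measure has Dirac marginals on each of several sets of coordinates, then it has a Dirac marginal on their union. This fact drives Haydon's analysis of regular extension operators~\cite{Hay}, and it is false for signed measures. We shall recover enough of it after passing to a suitable fibre.

\subsection{A positive majorant}

\begin{lemma}\label{l:majorant}
Let $\nu\in P(I^\Gamma)$. There are a countable set $A\subseteq\Gamma$ and finite positive measures $\Lambda\mu$ on $K$, defined for all $\mu\in P(I^\Gamma)$ that agree with $\nu$ on $A$, such that:
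\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:dominates} $|\Phi\mu|\le\Lambda\mu$;
\item\label{i:countable} for every $f\in C(K)$ there is a countable $D\subseteq\Gamma$ such that $\Lambda\mu(f)$ is a function of $\pi_D\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the infimum of $\sup_{\mu\in\U}\|\Phi\mu\|$ over all neighbourhoods $\U$ of $\nu$. We construct finite sets $\emptyset=S_0\subseteq S_1\subseteq\cdots$, measures $\mu_n\in P(I^\Gamma)$ and functions $g_n\in C(K)$ with $\|g_n\|\le1$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:norming} if $\mu\in P(I^\Gamma)$ agrees with $\mu_n$ on $S_n$, then $c-1/n<\Phi\mu(g_n)\le\|\Phi\mu\|<c+1/n$;
\item\label{i:coupling} there is a coupling $\rho_n$ of $\pi_{S_n}\nu$ and $\pi_{S_n}\mu_n$ with $\int|x(\gamma)-x'(\gamma)|\,d\rho_n(x,x')<1/n$ for all $\gamma\in S_{n-1}$.
\end{enumerate}
Given $S_{n-1}$, choose an open neighbourhood $\U$ of $\nu$ on which $\|\Phi\mu\|<c+1/n$ and the Kantorovich distance from $\pi_{S_{n-1}}\mu$ to $\pi_{S_{n-1}}\nu$, for the $\ell_1$-metric, is less than $1/n$. By the definition of $c$, there are $\mu_n\in\U$ and $g_n$ with $\Phi\mu_n(g_n)>c-1/n$. This inequality holds on an $S_n$-basic neighbourhood of $\mu_n$ contained in $\U$, for some finite $S_n\supseteq S_{n-1}$. That gives~\ref{i:norming}. For~\ref{i:coupling}, extend an optimal coupling of the marginals on $S_{n-1}$ by Lemma~\ref{l:measures}\ref{i:glue}.

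Put $A=\bigcup_nS_n$, and fix a disintegration $(\rho_n^x)$ of $\rho_n$ over its first marginal. If $\mu$ agrees with $\nu$ on $A$, define $Q_n\mu\in P(I^\Gamma)$ by resampling the coordinates in $S_n$:
\[
Q_n\mu(h)=\iint h(x',\pi_{\Gamma\setminus S_n}z)\,d\rho_n^{\pi_{S_n}z}(x')\,d\mu(z).
\]
Then $Q_n\mu$ agrees with $\mu_n$ on $S_n$. By~\ref{i:coupling}, the mean change in any given coordinate tends to $0$, so testing on monomials shows that $Q_n\mu\to\mu$. Also, if $D\supseteq A$, then $\pi_DQ_n\mu$ is a function of $\pi_D\mu$.

Fix a free ultrafilter on $\omega$, and let $\Lambda\mu$ be the weak$^*$ limit of $|\Phi Q_n\mu|$ along it. If $f,g\in C(K)$ and $|g|\le f$, then
\[
\Phi\mu(g)=\lim_n\Phi Q_n\mu(g)\le\Lambda\mu(f),
\]
which proves~\ref{i:dominates}. By~\ref{i:norming}, the positive measure $|\Phi Q_n\mu|-g_n\Phi Q_n\mu$ has mass less than $2/n$. Hence $\Lambda\mu(f)$ is the limit of $Q_n\mu(T(g_nf))$ along the ultrafilter. So~\ref{i:countable} holds for any countable $D\supseteq A$ on which all the functions $T(g_nf)$ depend.
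\end{proof}

\subsection{Fibres of minimal mass}

\begin{proposition}\label{p:concentration}
Every fibre $K[A_0,k_0]$ contains a fibre $H=K[B_0,k_1]$, with $|B_0|\le|A_0|+\omega$, for which there are a family $\D$ of countable invariant sets and a continuous function $u\colon K\to I$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:club} Every countable subset of $\Gamma$ lies in a member of $\D$, and $\D$ is closed under unions of increasing sequences. The set $B_0$ is a non-empty union of members of $\D$, and $B_0\in\D$ if $A_0$ is countable.
\item\label{i:continuous} The map $k\mapsto\nu_k$ is continuous on $H$. If $k,k'\in H$ agree on $D\in\D$, so do $\nu_k,\nu_{k'}$.
\item\label{i:cutoff} The function $u$ depends on every member of $\D$ and equals $1$ on $H$.
\item\label{i:concentrated} Let $(D_j,y_j)$ be a non-empty family in $\D\times H$, and put $X=\bigcap_jK[D_j,y_j]$. If $\mu\in P(I^\Gamma)$ agrees with $\nu_{y_j}$ on $D_j$ for every $j$, then
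\[
\int_{K\setminus X}u\,d|\Phi\mu|<\frac14.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By~\ref{R2}, we may assume that $k\mapsto\nu_k$ is continuous on $K[A_0,k_0]$. Apply Lemma~\ref{l:majorant} to $\nu_{k_0}$ to obtain $A$ and $\Lambda$. On this fibre, the map $k\mapsto\pi_A\nu_k$ depends on a countable set. So there is $A_1\supseteq A_0$, with $A_1\setminus A_0$ countable, such that $\nu_k$ agrees with $\nu_{k_0}$ on $A$ for all $k$ in $F=K[A_1,k_0]$.

Call a countable invariant set $D\supseteq A$ \emph{admissible} if:
\begin{itemize}
\item whenever $k,k'\in F$ agree on $D$, so do $\nu_k$ and $\nu_{k'}$;
\item whenever $\mu,\mu'$ lie in the domain of $\Lambda$ and agree on $D$, so do $\Lambda\mu$ and $\Lambda\mu'$.
\end{itemize}
Each monomial contributes countably many coordinates to these conditions, by continuity and by Lemma~\ref{l:majorant}\ref{i:countable}. Closing off in $\omega$ steps, we see that every countable set lies in an admissible one. The union of an increasing sequence of admissible sets is admissible.

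For $D$ admissible and $k\in F$, put
\[
m(D,k)=\Lambda\nu_k\bigl(K[D,k]\bigr).
\]
Write $(D',k')\preceq(D,k)$ if $D'\supseteq D$ and $k'$ agrees with $k$ on $D$. In that case
\[
m(D',k')\le\Lambda\nu_{k'}\bigl(K[D,k]\bigr)=m(D,k).
\]
Since $F$ is compact, every decreasing sequence of pairs has a lower bound. Choose pairs $p_{n+1}\preceq p_n$ with $m(p_{n+1})<\inf_{p\preceq p_n}m(p)+1/n$, and let $(R,k_1)$ be a lower bound for them. Then $m$ takes a constant value $m_0$ on all pairs $p\preceq(R,k_1)$.

Let $\D$ consist of the admissible supersets of $R$. Let $B_0\supseteq A_1$ be a non-empty union of at most $|A_0|+\omega$ members of $\D$, using just one if $A_0$ is countable. Put $G=K[R,k_1]$ and $H=K[B_0,k_1]$, so that $H\subseteq F\cap G$. Choose a continuous $u\colon K\to I$ that depends on $R$, equals $1$ on $G$, and satisfies $\int_{K\setminus G}u\,d\Lambda\nu_{k_1}<1/4$. Then~\ref{i:club}--\ref{i:cutoff} hold.

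Let $\mu$ be as in~\ref{i:concentrated}. It agrees with $\nu_{k_1}$ on $R$. Hence $\Lambda\mu$ is defined and agrees with $\Lambda\nu_{k_1}$ on $R$, so
\[
\Lambda\mu(G)=m_0\qquad\text{and}\qquad\int_{K\setminus G}u\,d\Lambda\mu<\frac14.
\]
For each $j$ we also have $\Lambda\mu(K[D_j,y_j])=m(D_j,y_j)=m_0$. Thus $G\setminus K[D_j,y_j]$ is a relatively open subset of $G$ that is null for $\Lambda\mu$. By inner regularity, the union $G\setminus X$ of these sets is null as well. Since $|\Phi\mu|\le\Lambda\mu$, this proves~\ref{i:concentrated}.
\end{proof}

\subsection{Dugundji fibres}

\begin{theorem}\label{th:local}
Let $K[A_0,k_0]$ be a fibre, and suppose that either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{i:ad} $K$ is almost Dugundji, or
\item\label{i:omega1} $\kappa=\omega_1$ and $A_0$ is countable.
\end{enumerate}
Then $K[A_0,k_0]$ contains a Dugundji fibre $K[B_0,k_1]$ with $|B_0|\le|A_0|+\omega$. In particular, every non-empty $G_\delta$ subset of an almost Dugundji space contains a non-empty closed $G_\delta$ subset that is Dugundji.
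\end{theorem}

\begin{proof}
In case~\ref{i:ad}, use the representation of Example~\ref{ex:dirac}. Take $H$, $\D$ and $u$ from Proposition~\ref{p:concentration}. Let $B\supseteq B_0$ be a union of members of $\D$ in case~\ref{i:ad}, and a member of $\D$ in case~\ref{i:omega1}. In either case, $\Gamma$ is the union of a continuous chain of such sets that starts at $B_0$ and has countable successor steps. By Theorem~\ref{th:haydon}, it suffices to show that $H\to\pi_BH$ is open.

Let $k\in H$, and let $W$ be an open neighbourhood of $k$ in $K$. Choose $f\in C(K)$ vanishing outside $W$, with $0\le f\le u$ and $f(k)=1$. The set $\V=\{\mu\in P(I^\Gamma)\mid\Phi\mu(f)>1/2\}$ is an open neighbourhood of $\nu_k$.

If $y\in H$ and $\pi_By$ is close enough to $\pi_Bk$, then some $\mu\in\V$ agrees with $\nu_y$ on $B$. In case~\ref{i:ad}, take the Dirac measure at the point that agrees with $y$ on $B$ and with $k$ elsewhere. In case~\ref{i:omega1}, Proposition~\ref{p:concentration}\ref{i:continuous} shows that $\pi_B\nu_y$ is a continuous function of $\pi_By$, and Lemma~\ref{l:measures}\ref{i:open} applies.

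Now apply Proposition~\ref{p:concentration}\ref{i:concentrated} to the pairs $(D,y)$ with $D\in\D$ and $D\subseteq B$. Here $X=K[B,y]\subseteq H$, and we obtain $\int_Xf\,d|\Phi\mu|>1/4$. So $W$ meets $X$, that is, $\pi_By\in\pi_B(W\cap H)$.
\end{proof}

\begin{corollary}\label{c:cube}
Suppose that $\cf\kappa>\omega$ and that $K$ has a full fibre. If $K$ is almost Dugundji, or if $\kappa=\omega_1$, then $K$ contains a copy of $2^\kappa$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:local}, the full fibre contains a Dugundji fibre $H=K[B_0,k_1]$ with $|B_0|<\kappa$. If $H$ had weight less than $\kappa$, then fewer than $\kappa$ coordinates would separate its points. Together with $B_0$ they would determine these points, contrary to fullness. Hence $H$ is a dyadic space of weight $\kappa$, and Theorem~\ref{th:dyadic} applies.
\end{proof}

\section{Complemented subspaces of regular density}\label{s:complemented}

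For an arbitrary representation and $\kappa>\omega_1$, we construct a Cantor cube of measures in place of a Cantor cube of points. This is enough for the isomorphic classification.

\begin{proposition}\label{p:complemented-copy}
Suppose that $\kappa>\omega_1$ and that $K$ has a representation and a full fibre. Then $C(K)$ contains a complemented copy of $C(2^\kappa)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:concentration} to a full fibre to obtain $H=K[B_0,k_1]$, $\D$ and $u$. We choose $y_\alpha\in H$, $\gamma_\alpha\in\Gamma$ and $D_\alpha\in\D$ by recursion on $\alpha<\kappa$.

The set $C_\alpha=\bigcup_{\beta<\alpha}D_\beta$ has size less than $\kappa$. By continuity, the map $k\mapsto\pi_{C_\alpha}\nu_k$ on $H$ depends on a set of size less than $\kappa$, which we may take to contain $B_0$. This set does not determine $k_1$. Hence there is $y_\alpha\in H\setminus\{k_1\}$ such that $\nu_{y_\alpha}$ agrees with $\nu_{k_1}$ on $C_\alpha$. Choose $\gamma_\alpha$ with $y_\alpha(\gamma_\alpha)\ne k_1(\gamma_\alpha)$, and $D_\alpha\in\D$ containing $\gamma_\alpha$.

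The sets $E_\alpha=D_\alpha\setminus C_\alpha$ are pairwise disjoint, so each $D_\alpha$ meets only countably many of them. By the free set theorem, there is $J\subseteq\kappa$ of size $\kappa$ such that
\begin{equation}\label{eq:free}
D_\alpha\cap E_\beta=\emptyset\quad\text{for all distinct }\alpha,\beta\in J.
\end{equation}
Lemma~\ref{l:measures}\ref{i:glue} gives a probability measure $\rho$ on $I^\Gamma\times\prod_{\alpha\in J}I^{E_\alpha}$ with the following properties. Writing points as $(x,(x_\alpha'))$, the variable $x$ has law $\nu_{k_1}$, and each $(\pi_{D_\alpha\cap C_\alpha}x,x_\alpha')$ has law $\pi_{D_\alpha}\nu_{y_\alpha}$.

For $s\in2^J$, let $\mu_s$ be the law of the point obtained from $x$ by replacing $\pi_{E_\alpha}x$ with $x_\alpha'$ whenever $s(\alpha)=1$. This point is a jointly continuous function of $s$ and $(x,(x_\alpha'))$, so $s\mapsto\mu_s$ is continuous. By~\eqref{eq:free}, on $D_\alpha$ the measure $\mu_s$ agrees with $\nu_{k_1}$ if $s(\alpha)=0$, and with $\nu_{y_\alpha}$ if $s(\alpha)=1$.

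Choose a continuous map $q\colon K\to I^J$ whose $\alpha$-th component depends on $\{\gamma_\alpha\}$ and takes the value $0$ at $k_1$ and $1$ at $y_\alpha$. By Proposition~\ref{p:concentration}\ref{i:concentrated},
\begin{equation}\label{eq:decode}
\int_{\{q\ne s\}}u\,d|\Phi\mu_s|<\frac14\quad\text{for all }s\in2^J.
\end{equation}
Also $\Phi\mu_s(u)=1$, by Proposition~\ref{p:concentration}\ref{i:cutoff} and the invariance of any one $D_\alpha$ with $\alpha\in J$.

Let $g\mapsto\hat g$ be a regular extension operator from $C(2^J)$ to $C(I^J)$. Define bounded linear maps
\[
U\colon C(2^J)\to C(K),\quad Ug=u\cdot(\hat g\circ q),\qquad
V\colon C(K)\to C(2^J),\quad Vf(s)=\Phi\mu_s(f).
\]
By~\eqref{eq:decode},
\[
|VUg(s)-g(s)|=\bigl|\Phi\mu_s\bigl(u\cdot(\hat g\circ q-g(s))\bigr)\bigr|\le\tfrac12\|g\|.
\]
Hence $VU$ is invertible, and $U(VU)^{-1}V$ is a projection onto a copy of $C(2^J)$.
\end{proof}

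\begin{theorem}\label{th:complemented}
Let $K$ be a compact space of uncountable regular weight $\kappa$. If $C(K)$ is isomorphic to a complemented subspace of $C(I^\kappa)$, then $C(K)\cong C(I^\kappa)$. If moreover $\kappa=\omega_1$, then $K$ contains a copy of $2^{\omega_1}$.
\end{theorem}

\begin{proof}
The space $K$ has a representation by Lemma~\ref{l:representation}, and a full fibre by Proposition~\ref{p:full-regular}. Apply Corollary~\ref{c:cube} if $\kappa=\omega_1$, and Proposition~\ref{p:complemented-copy} otherwise. Lemma~\ref{l:decomposition} then gives the isomorphism.
\end{proof}

\section{The case of almost Dugundji spaces}\label{s:almost}

\begin{theorem}\label{th:almost-dugundji}
Let $K$ be an almost Dugundji space of weight $\kappa$, where $\cf\kappa>\omega$. Then $K$ contains a copy of $2^\kappa$, and $C(K)\cong C(I^\kappa)$.
\end{theorem}

An extension operator embeds $C(K)$ as a complemented subspace of $C(I^\Gamma)$. By Corollary~\ref{c:cube} and Lemma~\ref{l:decomposition}, it therefore suffices to find a full fibre. Proposition~\ref{p:full-regular} does this for regular $\kappa$, and Proposition~\ref{p:full-singular} below does it for singular $\kappa$.

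\subsection{Singular weights}
Fix an extension operator $T$ and write $\phi_z=\Phi\delta_z$ for $z\in I^\Gamma$. We regard $\phi_z$ as a measure on $I^\Gamma$ carried by $K$. For an open set $W$, the quantity $|\mu|(W)$ is weak$^*$ lower semicontinuous in $\mu$.

A \emph{box} is a non-empty product $N\subseteq I^\Gamma$ of relatively open intervals with rational endpoints, such that the set $\supp N$ of coordinates where the interval is not $I$ is finite. It is an \emph{$A$-box} if $\supp N\subseteq A$. For boxes $N$ and points $k\in K$, put
\[
h(N)=\sup_{z\in N}|\phi_z|(N),\qquad h(k)=\inf_{N\ni k}h(N).
\]
The function $h$ is upper semicontinuous on $K$ and bounded by $\|T\|$.

\begin{lemma}\label{l:strata}
Let $\lambda$ be regular and uncountable, let $N_0$ be a box with $h(N_0)<t+1/2$, and put $E=\{y\in Y_\lambda\mid h(y)\ge t\}$. Then a single set of size less than $\lambda$ determines every point of $N_0\cap\overline E$.
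\end{lemma}

\begin{proof}
Closing off in $\omega$ steps, choose $A\supseteq\supp N_0$ of size less than $\lambda$ such that every $A$-box $N$ that meets $E$ contains
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:point} a point of $E$ determined by $A$, and
\item\label{i:box} an $A$-box on which $|\phi_z|(N)>t-1/4$.
\end{enumerate}
The second requirement can be met because $h(N)\ge t$.

Suppose that $k^0\in N_0\cap\overline E$ agrees on $A$ with a different point $k^1\in K$. Choose open neighbourhoods $W^0,W^1\subseteq N_0\cap K$ of these points in $K$, with disjoint closures. For $z\in I^\Gamma$ and $e\in\{0,1\}$, let $z^e$ agree with $z$ on $A$ and with $k^e$ elsewhere. There is an $A$-box $N\subseteq N_0$ containing $k^0$ such that $|\phi_{z^e}|(W^e)>3/4$ for all $z\in N$ and both values of $e$.

The box $N$ meets $E$, so it contains a point $y$ as in~\ref{i:point}. Choose $e$ with $y\notin\overline{W^e}$. As $A$ determines $y$, some $A$-box $N'\subseteq N$ contains $y$ and misses $W^e$. Let $z$ belong to the $A$-box that~\ref{i:box} provides for $N'$. Then $z^e$ belongs to that box too, and
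\[
h(N_0)\ge|\phi_{z^e}|(N')+|\phi_{z^e}|(W^e)>t+\tfrac12,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{p:full-singular}
If $K$ is almost Dugundji and $\omega<\cf\kappa<\kappa$, then $K$ has a full fibre.
\end{proposition}

\begin{proof}
Put $\theta=\cf\kappa$. Call a subset of $K$ \emph{thin} if a single set of size less than $\kappa$ determines all its points. The space $K$ is not thin, and it is a finite union of sets
\[
O_t=\{k\in K\mid t\le h(k)<t+1/2\},\qquad t=0,\tfrac12,1,\dots
\]
Let $t$ be least such that $O_t$ is not thin. The open set $U=\{k\in K\mid h(k)<t\}$ is thin, so its points are determined by an invariant set $A_0$ with $|A_0|<\kappa$. The closed set $F=K\setminus U$ is a union of fibres over $A_0$, and $O_t$ is open in $F$.

Let $(\lambda_i)_{i<\theta}$ be an increasing sequence of regular cardinals, cofinal in $\kappa$, with $\lambda_0>|A_0|+\theta$. The sets
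\[
V_i=O_t\setminus Y_{\lambda_i}
\]
decrease with $i$. Every point of $O_t$ lies in a box $N_0$ with $h(N_0)<t+1/2$. So Lemma~\ref{l:strata} shows that $O_t\cap Y_{\lambda_i}$ is closed in $O_t$, and therefore $V_i$ is open in $F$. By Lemma~\ref{l:lindelof}, fewer than $\lambda_i$ such boxes cover $O_t\cap Y_{\lambda_i}$. This set is then thin, again by Lemma~\ref{l:strata}, so $V_i\ne\emptyset$.

It suffices to find a point $k\in\bigcap_iV_i$. Indeed, for each $i$ we can then choose a box around $k$ whose intersection with $F$ lies in $V_i$. If $A$ is the union of $A_0$ and the supports of these boxes, then $|A|<\kappa$ and $K[A,k]\subseteq\bigcap_iV_i$, so this fibre is full.

By a \emph{pair} we shall mean a pair $(z,z')$ of points of $I^\Gamma$ that agree on $A_0$. Put $\mu_{z,z'}=|\phi_z-\phi_{z'}|$. By invariance, $\phi_z$ and $\phi_{z'}$ agree on $A_0$. Every compact subset of $U$ is a union of fibres over $A_0$, so $\mu_{z,z'}(U)=0$. Since $V_i\cup U$ is open in $K$, it follows that $\mu_{z,z'}(N\cap V_i)$ is a lower semicontinuous function of the pair, for every box $N$.

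Call a box \emph{large} if it meets every $V_i$; for instance, $I^\Gamma$ is large. Let $s(N,i)$ be the supremum of $\mu_{z,z'}(N\cap V_i)$ over all pairs in $N\times N$, and let $s$ be the infimum of $s(N,i)$ over all large $N$ and all $i<\theta$. After discarding an initial segment of the indices, we have a large box $N_0$ with
\begin{equation}\label{eq:minimal}
s(N_0,0)<s+\tfrac14.
\end{equation}
For each large $N$ and each $l<\theta$, choose a pair in $N\times N$ satisfying
\begin{equation}\label{eq:old-mass}
\mu_{z,z'}(N\cap V_l)>s-\tfrac14.
\end{equation}
Choose also a finite set $S(N,l)$ such that~\eqref{eq:old-mass} holds for every pair that agrees with the chosen one on $S(N,l)$. By the $\Delta$-system lemma, there is a finite set $R(N)$ such that any finite set disjoint from $R(N)$ is disjoint from $S(N,l)$ for cofinally many $l$.

For $i<\theta$, choose $k_i\in N_0\cap V_i$ and a box $W_i\subseteq N_0$ containing $k_i$ with $\overline{W_i}\cap F\subseteq V_i$. Choose a continuous chain $(B_i)_{i<\theta}$ of subsets of $\Gamma$ of size less than $\theta$ such that $\supp N_0\subseteq B_0$, $\supp W_i\subseteq B_{i+1}$, and $R(N)\subseteq B_i$ for every large $B_i$-box $N$.

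Since $k_i\notin Y_{\lambda_i}$, some $k_i'\in K\setminus\{k_i\}$ agrees with $k_i$ on $A_0\cup B_i$. We have $\mu_{k_i,k_i'}=\delta_{k_i}+\delta_{k_i'}$. By lower semicontinuity, there are a $B_i$-box $L_i\subseteq N_0$ containing $k_i$ and a finite set $E_i\subseteq\Gamma\setminus B_i$ such that
\begin{equation}\label{eq:new-mass}
\mu_{z,z'}(W_i\cap V_i)>\tfrac12
\end{equation}
for every pair in $L_i\times L_i$ that agrees with $(k_i,k_i')$ on $E_i$.

We claim that $N\cap W_i$ is a large box for every large $B_i$-box $N\subseteq L_i$. If not, there is $l$ with $N\cap W_i\cap V_l=\emptyset$ and $S(N,l)\cap E_i=\emptyset$. Take the pair chosen for $N$ and $l$, and change it on $E_i$ so that it agrees there with $(k_i,k_i')$. The result is still a pair in $N\times N$, and it satisfies both~\eqref{eq:old-mass} and~\eqref{eq:new-mass}. The sets $N\cap V_l$ and $W_i\cap V_i$ are disjoint subsets of $N_0\cap V_0$, so this contradicts~\eqref{eq:minimal}.

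By Fodor's lemma, $L_i$ equals a fixed box $L$ for all $i$ in a stationary set $S\subseteq\theta$. This box is large, because it contains $k_i$ for all $i\in S$. By the claim and induction, $L\cap W_{i_1}\cap\dots\cap W_{i_n}$ is large whenever $i_1<\dots<i_n$ lie in $S$. Hence the compact sets $\overline{W_i}\cap F$, for $i\in S$, have a common point, and this point lies in every $V_i$.
\end{proof}

This completes the proof of Theorem~\ref{th:almost-dugundji}.

\subsection{Comparison with dyadic and Milutin spaces}
We first check that the cofinality hypothesis is needed, even for Dugundji spaces.

\begin{example}\label{ex:cofinality}
Let $\kappa$ be the supremum of a strictly increasing sequence of infinite cardinals $\kappa_n$, and let $K$ be the one-point compactification of the disjoint union of the cubes $2^{\kappa_n}$.

The space $K$ is Dugundji. By~\cite{Hay}, it is enough to extend a continuous map into $K$ from a closed subset of a zero-dimensional compact space. One first extends its composite with the natural map $K\to\omega+1$, and then extends separately over the clopen preimage of each $n<\omega$.

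No compact subspace of $K$ maps onto $2^\kappa$. Otherwise, a non-empty clopen subset of $2^\kappa$ avoiding the image of the point at infinity would have weight less than $\kappa$. In particular, $K$ does not contain $2^\kappa$. Plebanek~\cite{Ple} proved that if $C(L)\cong C(K)$, then $L$ has a $\pi$-base of open sets whose closures are continuous images of compact subspaces of $K$. Taking $L=2^\kappa$, we see that $C(K)\not\cong C(2^\kappa)$.
\end{example}

Next, Theorem~\ref{th:almost-dugundji} is not a special case of Theorem~\ref{th:dyadic}. A familiar variant of the Alexandroff duplicate shows this.

\begin{example}\label{ex:nondyadic}
Let $(x_n)_{n<\omega}$ be dense in $2^{\omega_1}$, and consider the closed subspace
\[
K=\{(n,x_n)\mid n<\omega\}\cup\bigl(\{\omega\}\times2^{\omega_1}\bigr)
\]
of the Dugundji space $(\omega+1)\times2^{\omega_1}$. For $f\in C(K)$, put
\[
Tf(\omega,x)=f(\omega,x),\qquad Tf(n,x)=f(\omega,x)+f(n,x_n)-f(\omega,x_n).
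\]
Since $f(n,x_n)-f(\omega,x_n)\to0$, this defines an extension operator of norm at most $3$. So $K$ is almost Dugundji.

Suppose that $q\colon2^\Delta\to K$ is a continuous surjection, and let $p\colon K\to\omega+1$ be the first projection. The map $pq$ factors through $2^{\Delta_0}$ for a countable $\Delta_0\subseteq\Delta$. For a clopen set $C\subseteq K$, the set $p(C)$ is then the image of a clopen subset of $2^{\Delta_0}$, namely the projection of $q^{-1}(C)$. Hence there are only countably many sets $p(C)$. But the clopen sets $\{(n,x)\in K\mid x(\alpha)=1\}$, for $\alpha<\omega_1$, have pairwise distinct images, by the density of $(x_n)$. Thus $K$ is not dyadic, and in particular not almost Milutin.
\end{example}

Finally, Theorem~\ref{th:local} shows that the opposite inclusion fails as well.

\begin{corollary}
If $X$ is compact and $X^{\omega_1}$ is almost Dugundji, then $X$ is Dugundji. Consequently, neither of the classes of almost Milutin and almost Dugundji spaces contains the other.
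\end{corollary}

\begin{proof}
We may assume that $X$ has at least two points. By Theorem~\ref{th:local}, some non-empty closed $G_\delta$ subset $H$ of $X^{\omega_1}$ is Dugundji. Membership in $H$ depends on countably many factors, so $X$ is a retract of $H$ and is Dugundji.

Shchepin~\cite{Shc} constructed a Milutin space $X$ that is not Dugundji. Its power $X^{\omega_1}$ is Milutin but not almost Dugundji. Together with Example~\ref{ex:nondyadic}, this proves the second assertion.
\end{proof}

\end{document}
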